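# Embedded eigenvalues of periodic Jacobi matrices from one cut per period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judge, Naboko and Wood showed that an explicit potential of Wigner–von Neumann type turns an elliptic energy of a periodic Jacobi matrix into an eigenvalue, provided the energy is not a zero of a certain rational function $C$. We give a one-page proof that does not involve $C$ and has no exceptional energies. We cut an unperturbed solution into blocks and multiply each block by a constant given in closed form. The only estimates come from a finite geometric sum and the mean value theorem. We also recover the original formulas, compute $C$, and disprove a conjecture about its zeros.

## 1. The theorem

Let $a_n>0$ and $b_n\in\mathbb R$ be $T$-periodic sequences on $\mathbb Z$, and put
$$(\tau u)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}.$$
The Jacobi matrix $J$ acts on sequences $(u_n)_{n\ge1}$ by this formula, with the term $a_0u_0$ omitted in the first row. For a real sequence $q$, write $Q=\operatorname{diag}(q_n)$. Set
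$$B_n=\begin{pmatrix}0&1\\-a_{n-1}/a_n&(\lambda-b_n)/a_n\end{pmatrix},\qquad M=B_T\cdots B_1,\qquad \Delta=\operatorname{tr}M.$$

A real number $\lambda$ is *elliptic* if $|\Delta(\lambda)|<2$. Since $\det M=1$, the matrix $M$ then has a non-real eigenvalue $\mu=e^{i\theta}$ with $\theta\in\mathbb R$. An eigenvector gives a Floquet solution:
$$\tau\varphi=\lambda\varphi,\qquad \varphi_{n+T}=\mu\varphi_n .$$
As $\mu$ is not real, $\varphi$ is not a complex multiple of a real solution. Two consecutive values determine a solution, so
$$\varphi_n\neq0\quad\text{and}\quad\varphi_{n+1}/\varphi_n\notin\mathbb R\qquad\text{for all }n. \tag{1}$$
Normalize $\varphi_0=1$. The numbers $A_n=\operatorname{Re}(\varphi_n\overline{\varphi_{n-1}})$ are $T$-periodic in $n$.

**Theorem 1.** *Let $\lambda$ be elliptic and $\beta>0$. There are explicit real sequences $u\neq0$ and $q$ such that $(J+Q)u=\lambda u$ and*
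$$u_n=\frac{\eta_n\sin(n\theta/T+\chi_n)}{n^{\beta}}+O(n^{-\beta-1}), \tag{2}$$
$$q_n=\frac{\rho_n\sin(2n\theta/T+\zeta_n)+\delta_n}{n}+O(n^{-2}). \tag{3}$$
*Here $\eta,\chi,\rho,\zeta,\delta$ are real $T$-periodic sequences and $\eta_n\neq0$. In particular, if $\beta>1/2$, then $\lambda$ is an eigenvalue of $J+Q$ on $\ell^2(\mathbb N)$. Moreover, $q$ can be taken to vanish outside two residue classes modulo $T$.*

The eigenvalue is embedded. Indeed, elliptic points are interior points of $\sigma_{\rm ac}(J)=\sigma_{\rm ess}(J)$ [8, Chapter 7], and the compact perturbation $Q$ preserves the essential spectrum.

### Previous results

Judge, Naboko and Wood [1, Theorems 5.4, 6.1 and 7.1] obtained the eigenvalue and the expansions (2)–(3), with $\alpha=\beta+1$ as parameter. They take $b\equiv0$ for simplicity and assume
$$C(\lambda):=A_1+\dots+A_T\neq0.$$
To show that this excludes only finitely many energies, they prove that $C$ is rational and find its behaviour at infinity [1, Lemma 4.3 and Theorem 4.7].

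Three later papers treat the problem by other methods.

- The paper [2] uses discrete Levinson theory for potentials $c\sin(n\omega+\phi)/n$. It also requires auxiliary functions of $\lambda$ to be non-zero.
- The paper [3] steers the solution away from certain cones in the plane. It obtains an eigenvalue with $q_n=O(1/n)$ whenever $\cos\theta\ne0$.
- Liu and Ong [4] reach the same conclusion as [3] using generalized Prüfer variables and estimates for oscillatory sums.

All three also handle several energies at once, which we do not attempt. The potentials in [3, 4] are defined recursively along the perturbed solution, and their theorems do not give (2)–(3).

### What is new

The idea of multiplying a solution by a decaying function of a primitive, such as $2x-\sin2x$, goes back to von Neumann and Wigner [6]; see also [7]. On a lattice, the increments of this envelope must cancel the zeros of the solution, a device used in [5] and [1]. The lemma below is the corresponding computation from [1], with general coefficients.

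Our contribution is the choice of envelope. In [1] the envelope is the tail of an infinite series and may change across every bond. The bonds in a period contribute $A_1,\dots,A_T$, and these contributions can cancel. We let the envelope change across at most **one bond per period**, so that no cancellation is possible, and we take it to be a power of a positive finite sum.

This removes the study of $C$ by analytic continuation of the Floquet multiplier, the asymptotic analysis of an oscillatory series, and the repair of zeros of the envelope. No Levinson theory, Prüfer variables or equidistribution are needed. The conclusion is also stronger: it holds at every elliptic energy, with $u$ and $q$ in closed form and at most two perturbed sites per period.

Section 2 is the whole proof of Theorem 1. Section 3 proves the statements of [1] about its particular envelope and about $C$, so those results are also recovered in their original form.

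## 2. Proof of Theorem 1

We use $v=\operatorname{Im}\psi$, where $\psi$ is a non-zero complex multiple of $\varphi$. This is a bounded real solution of $\tau v=\lambda v$. Writing the $T$-periodic sequence $e^{-in\theta/T}\psi_n$ in polar form gives
$$v_n=|\psi_n|\sin(n\theta/T+\chi_n) \tag{4}$$
with $|\psi_n|$ and $\chi_n$ both $T$-periodic.

Let $\mathcal W$ be the real vector space of sequences $\delta_n+\operatorname{Re}z_n$, where $\delta$ is real and $T$-periodic and $z_{n+T}=\mu^2z_n$. By polar form again, these are exactly the numerators allowed in (3). The space $\mathcal W$ is closed under shifts and under multiplication by real $T$-periodic sequences. It contains $(v_n^2)$, because
$$2v_mv_n=\operatorname{Re}(\psi_m\overline{\psi_n})-\operatorname{Re}(\psi_m\psi_n). \tag{5}$$

**Lemma.** *Suppose $v_1\ne0$. Let $(\omega_n)_{n\ge0}$ and $(d_n)_{n\ge1}$ be real sequences with*
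$$\omega_n\ne0,\qquad \omega_{n-1}-\omega_n=d_nv_{n-1}v_n\qquad(n\ge1).$$
*Define*
$$u_n=\omega_nv_n,\qquad q_n=\frac{a_nd_{n+1}v_{n+1}^2-a_{n-1}d_nv_{n-1}^2}{\omega_n}, \tag{6}$$
*and, if $v_0\neq 0$, add $a_0u_0/u_1$ to $q_1$. Then $(J+Q)u=\lambda u$ and $u_1\ne0$.*

*Proof.* Since $(\tau-\lambda)v=0$, the sequences (6) satisfy
$$((\tau-\lambda)u)_n=a_{n-1}v_{n-1}(\omega_{n-1}-\omega_n)+a_nv_{n+1}(\omega_{n+1}-\omega_n)=-q_nu_n$$
for $n\geq 1$. The addition to $q_1$ supplies the term $a_0u_0$ missing from the first row of $J$. ∎

### Step 1: choose the cuts

We find $\psi$ with $v_1\neq0$, and a real periodic sequence $h$ supported in one residue class modulo $T$, such that
$$\sum_{m=1}^n h_mv_{m-1}v_m=n+O(1) \tag{7}$$
and the sequence
$$x_n=a_nh_{n+1}v_{n+1}^2-a_{n-1}h_nv_{n-1}^2 \tag{8}$$
belongs to $\mathcal W$.

*Suppose $A_r\neq0$ for some $1\le r\le T$.* This case already includes every energy with $C(\lambda)\ne0$. Take $\psi=\varphi$. Then $v_0=0$, and $v_1\ne0$ by (1). By (5) and the formula for a geometric sum,
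$$\sum_{\substack{1\le m\le n\\ m\equiv r\ (\mathrm{mod}\ T)}}2v_{m-1}v_m
=kA_r-\operatorname{Re}\Big(\varphi_{r-1}\varphi_r\,\frac{1-\mu^{2k}}{1-\mu^2}\Big)
=\frac{A_r}{T}\,n+O(1), \tag{9}$$
where $k$ is the number of terms. Put $h_m=2T/A_r$ for $m\equiv r\pmod T$, and $h_m=0$ otherwise. Then (7) holds. Also $x\in\mathcal W$, because $a$ and $h$ are $T$-periodic.

*Suppose all $A_n$ vanish.* Then every ratio $\varphi_n/\varphi_{n-1}$ is purely imaginary. Hence $\mu^2=\prod_{n=1}^T(\varphi_n/\varphi_{n-1})^2$ is real, which forces $\mu^2=-1$. Write $\varphi_1=is$ with $s\neq0$ real, and take $\psi=(1+i)\varphi$. Then
$$v_0=1,\qquad v_1=s,\qquad v_{n+2T}=-v_n.$$
Put $h_m=2T/s$ for $m\equiv1\pmod{2T}$, and $h_m=0$ otherwise. Each of these cuts contributes $2T$ to the sum, so (7) holds. The sequence $x$ is $2T$-periodic. It therefore lies in $\mathcal W$, with $\delta_n=(x_n+x_{n+T})/2$ and $z_n=(x_n-x_{n+T})/2$.

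### Step 2: rescale the blocks

By (7), we can choose a constant $K$ such that
$$g_n=K+\sum_{m=1}^nh_mv_{m-1}v_m$$
is positive for all $n\ge0$. Put
$$\omega_n=g_n^{-\beta},\qquad D_n=\frac{g_{n-1}^{-\beta}-g_n^{-\beta}}{g_n-g_{n-1}},\qquad d_n=h_nD_n,$$
where $D_n$ means $\beta g_n^{-\beta-1}$ if $g_n=g_{n-1}$. Then $\omega_{n-1}-\omega_n=d_nv_{n-1}v_n$, so the lemma gives $(J+Q)u=\lambda u$ with $u\neq 0$.

Since $g_n=n+O(1)$, the mean value theorem gives
$$\omega_n=n^{-\beta}\big(1+O(1/n)\big),\qquad D_n=\beta n^{-\beta-1}\big(1+O(1/n)\big).$$
Substituting in (6), we get
$$u_n=n^{-\beta}v_n+O(n^{-\beta-1}),\qquad q_n=\frac{\beta x_n}{n}+O(n^{-2}).$$
These are (2) and (3), by (4) and because $x\in\mathcal W$. Finally, $q_n=0$ unless $h_n\neq0$ or $h_{n+1}\neq0$. This proves Theorem 1. ∎

For example, if $A_r\neq0$ and $\beta=1$, the construction is simply
$$u_n=\frac{v_n}{g_n},\qquad q_n=\frac{a_nh_{n+1}v_{n+1}^2}{g_{n+1}}-\frac{a_{n-1}h_nv_{n-1}^2}{g_{n-1}},$$
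with $g_n$ given in closed form by (9).

## 3. The original envelope and the function $C$

The eigenvector and potential of [1] are given by (6) with
$$v=\operatorname{Im}\varphi,\qquad d_m=m^{-\alpha},\qquad \omega_n=\sum_{m>n}d_mv_{m-1}v_m. \tag{10}$$
As in [1, Remark 6.2], if finitely many $\omega_n$ vanish, one first alters finitely many $d_m$ to remove these zeros.

**Theorem 2** (cf. [1, Theorems 5.4, 6.1 and 7.1]). *Let $\lambda$ be elliptic and $\alpha=\beta+1>1$. The envelope (10) satisfies*
$$\omega_n=\frac{C(\lambda)}{2T\beta}\,n^{-\beta}+O(n^{-\beta-1}). \tag{11}$$
*If $C(\lambda)\ne0$, the sequences (6) satisfy $(J+Q)u=\lambda u$, (2) and (3), with $\eta_n=C(\lambda)|\varphi_n|/(2T\beta)$. Thus $\lambda$ is an eigenvalue when $\alpha>3/2$.*

*Proof.* Summing (9) over $r$ gives $\sum_{m=1}^nv_{m-1}v_m=Cn/(2T)+O(1)$. Insert $m^{-\alpha}=\alpha\int_m^\infty t^{-\alpha-1}dt$ into (10). By absolute convergence,
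$$\omega_n=\alpha\int_n^\infty\Big(\sum_{n<m\le t}v_{m-1}v_m\Big)\frac{dt}{t^{\alpha+1}}
=\alpha\int_n^\infty\Big(\frac{C\,(t-n)}{2T}+O(1)\Big)\frac{dt}{t^{\alpha+1}},$$
which is (11).

If $C\ne0$, there is an $L$ with $\omega_n\neq0$ for all $n\ge L$. Any earlier zeros can be removed by setting $d_1=\dots=d_L=0$. The lemma now applies. Equations (4) and (11) give (2), while (6) gives
$$q_n=\frac{2T\beta}{C\,n}\big(a_nv_{n+1}^2-a_{n-1}v_{n-1}^2\big)+O(n^{-2}).$$
The bracket lies in $\mathcal W$, which proves (3). ∎

Here $v_0=0$, so the first row holds automatically. The adjustment of $u_1,q_1,q_2$ in [1, Theorem 7.1] is therefore unnecessary.

The results of [1] on $C$ follow from one identity. Let $m_{ij}^{(n)}(\lambda)$ be the entries of $B_{n+T}\cdots B_{n+1}$. They are real polynomials in $\lambda$.

**Theorem 3** (cf. [1, Lemma 4.3 and Theorem 4.7]). *For elliptic $\lambda$,*
$$C(\lambda)=\frac{a_0}{2m^{(0)}_{12}(\lambda)}\sum_{n=0}^{T-1}\frac{\Delta(\lambda)-2m_{11}^{(n)}(\lambda)}{a_n}. \tag{12}$$
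*Hence $C$ extends to a rational function with at most $T$ zeros, and*
$$C(\lambda)=\tfrac12(a_1^{-1}+\dots+a_T^{-1})\,\lambda+O(1)\qquad(\lambda\to\infty).$$

*Proof.* The relation $\varphi_{n+T}=\mu\varphi_n$ reads
$$m_{12}^{(n)}\varphi_{n+1}=(\mu-m_{11}^{(n)})\varphi_n.$$
The right side is non-zero, so $m_{12}^{(n)}\ne0$ and
$$\varphi_{n+1}\overline{\varphi_n}=\kappa_n(\mu-m_{11}^{(n)}),\qquad \kappa_n=|\varphi_n|^2/m_{12}^{(n)}\in\mathbb R. \tag{13}$$
Multiply $(\tau\varphi)_n=\lambda\varphi_n$ by $\overline{\varphi_n}$ and take imaginary parts. This shows that the Wronskian $a_n\operatorname{Im}(\varphi_{n+1}\overline{\varphi_n})=a_n\kappa_n\sin\theta$ is independent of $n$. Thus $\kappa_n=a_0/(a_nm_{12}^{(0)})$. Summing the real parts of (13), with $2\operatorname{Re}\mu=\Delta$, gives (12).

Running the recurrence from the initial values $(0,1)$ shows that $m_{12}^{(0)}$ and $m_{22}^{(0)}$ have leading terms
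$$\frac{\lambda^{T-1}}{a_1\cdots a_{T-1}}\qquad\text{and}\qquad\frac{\lambda^T}{a_1\cdots a_T}.$$
Running it from $(1,0)$ shows that $\deg m_{11}^{(n)}\le T-2$, with $m_{11}^{(n)}=0$ if $T=1$. So the sum in (12) is a polynomial with leading term $\lambda^T(a_1\cdots a_T)^{-1}\sum_{n=1}^T a_n^{-1}$. The remaining claims follow, since $a_0=a_T$. ∎

## 4. Two complements

**The potentials do oscillate.** It is asserted in [1, Remark 6.3] that $\rho\not\equiv0$ in (3). The following argument proves this for both constructions.

In Theorem 2 take $h\equiv2T/C$. Then in both constructions (7) holds and $q_n=\beta x_n/n+O(n^{-2})$, with $x$ as in (8). Let $w=\operatorname{Re}\psi$. The Wronskian $W=a_{m-1}(w_{m-1}v_m-v_{m-1}w_m)$ is constant, and it is non-zero by (1). Shifting the index in the first term of (8) gives
$$\sum_{m=1}^n x_mv_mw_m=W\sum_{m=1}^nh_mv_{m-1}v_m+O(1)=Wn+O(1).$$
If $\rho\equiv0$, then $x$ is $T$-periodic. Since $2v_mw_m=\operatorname{Im}(\psi_m^2)$, the left side is then the imaginary part of a sum of $T$ geometric sums with ratio $\mu^2\neq1$. It is therefore bounded, a contradiction.

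**Exceptional energies occur for even periods.** It is conjectured in [1, Remark 4.5] that $C$ has no elliptic zeros when $b\equiv0$ and $T$ is even. This is false.

Take $T=4$ and $(a_1,a_2,a_3,a_4)=(1,3,8,3)$, and write $y=\lambda^2$. The recurrence gives
$$72\,\Delta=y^2-83y+145,\qquad 72\,m_{11}^{(n)}=-a_n^2\,(y-a_{n+2}^2).$$
The sum in (12) therefore equals
$$\frac{129\Delta+30y-252}{72}.$$
This is positive at $y=0$, where $\Delta=145/72$, and negative at $y=1$, where $\Delta=7/8$. So it vanishes at some $y\in(0,1)$. At that point
$$\Delta=\frac{252-30y}{129}\in(0,2).$$
Thus $\lambda=\pm\sqrt y$ are elliptic zeros of $C$. The theorem of [1] excludes these energies, and Theorem 1 covers them.

## References

1. E. Judge, S. Naboko and I. Wood, *Eigenvalues for perturbed periodic Jacobi matrices by the Wigner–von Neumann approach*, Integral Equations Operator Theory 85 (2016), 427–450. Statement numbers refer to arXiv:1601.03609.
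2. E. Judge, S. Naboko and I. Wood, *Spectral results for perturbed periodic Jacobi matrices using the discrete Levinson technique*, Studia Math. 242 (2018), 179–215.
3. E. Judge, S. Naboko and I. Wood, *Embedded eigenvalues for perturbed periodic Jacobi operators using a geometric approach*, arXiv:1805.03701.
4. W. Liu and D. C. Ong, *Sharp spectral transition for eigenvalues embedded into the spectral bands of perturbed periodic Jacobi operators*, arXiv:1805.01571.
5. M. I. Molina, A. E. Miroshnichenko and Yu. S. Kivshar, *Surface bound states in the continuum*, Phys. Rev. Lett. 108 (2012), 070401; arXiv:1110.6472.
6. J. von Neumann and E. Wigner, *Über merkwürdige diskrete Eigenwerte*, Phys. Z. 30 (1929), 465–467.
7. F. H. Stillinger and D. R. Herrick, *Bound states in the continuum*, Phys. Rev. A 11 (1975), 446–454.
8. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.
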